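\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bx}{\bm{x}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cut}{cut}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Higher Hessians of the Kirchhoff polynomial and the strong Lefschetz property beyond degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

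\begin{document}
\pagestyle{plain}
\begin{abstract}
Nagaoka and Yazawa proved that the Artinian Gorenstein algebra of the Kirchhoff polynomial of a simple graph has the strong Lefschetz property at degree one. This is now known for all matroids, and known to fail for graphs at degree three. We study the remaining degree two, together with higher degrees. For every graph, we prove injectivity of the Lefschetz maps up to a loss that depends only on the degree; at degree two the loss is three steps. There is no loss at degree two for graphs that are generically globally rigid in the plane, or for chordal graphs. For matroids, we disprove the Maeno--Numata conjecture at degree two, already in rank five, and determine exactly the degrees and ranks in which it holds. We also show that the Hilbert function can have any shape from degree two to the middle degree.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
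\tableofcontents

\section{Introduction}
Let $\Gamma$ be a connected simple graph with $r+1$ vertices and $n$ edges. Its Kirchhoff polynomial $F_\Gamma$, the generating function of spanning trees, is a special case of the basis generating function $F_M$ of a matroid $M$ of rank $r$. Put
\[
R^*_M=\R[\partial_1,\dots,\partial_n]/\Ann(F_M),\qquad L_{\ba}=a_1\partial_1+\dots+a_n\partial_n .
\]
Maeno and Numata \cite{MN12,MN16} conjectured that $R_M^*$ has the strong Lefschetz property at every degree $k\le r/2$, that is, $\times L_{\ba}^{r-2k}:R^k_M\to R_M^{r-k}$ is bijective for general $\ba$. Equivalently, the $k$-th Hessian of $F_M$ is not identically zero \cite{MW}.

Building on the log-concavity theorem of Anari, Oveis Gharan and Vinzant \cite{AGV}, Nagaoka and Yazawa \cite{NY} proved that $F_\Gamma$ is strictly log-concave, which gives the case $k=1$ for graphs. Murai, Nagaoka and Yazawa \cite{MNY} extended this to all matroids. In higher degrees the conjecture holds for special families, such as modular matroids \cite{MN16} and complete graphs \cite{NW}. By computer, Takahashi \cite{Tak} verified it for graphs with at most seven vertices and found graphs with eight vertices for which it fails at $k=3$. He left open whether it can fail at $k=2$.

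Our first theorem applies to every graph and every degree.

\begin{theorem}[cf.\ Theorems \ref{thm:main} and \ref{thm:graphSLP}]\label{intro1}
Let $\Gamma$ be a connected simple graph with $r+1$ vertices and let $k\ge1$. For general $\ba$, the map $\times L_{\ba}^s:R^k_\Gamma\to R_\Gamma^{k+s}$ is injective whenever
\[
0\le s\le r-k+1-\min\left\{\tbinom{k+2}{2},\,10k\right\}.
\]
In particular, $L_{\ba}^{r-7}$ is injective on $R^2_\Gamma$ if $r\ge7$, and $L_{\ba}$ is injective on $R_\Gamma^k$ if $k\le r/11$.
\end{theorem}

The strong Lefschetz property at degree two asks for the exponent $r-4$. We reach it for a large class of graphs.

\begin{theorem}[cf.\ Theorems \ref{thm:main} and \ref{thm:graphSLP}]\label{intro2}
Let $r\ge4$. Suppose that $\Gamma$ is built from edges, cycles and graphs that are generically globally rigid in the plane, by repeatedly gluing two graphs along a vertex or an edge. Then $R_\Gamma^*$ has the strong Lefschetz property at degree two. This covers all $6$-connected graphs, all connected chordal or outerplanar graphs, and all graphs with a vertex adjacent to every other vertex.
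\end{theorem}

Both proofs view $F_\Gamma$ as a restriction of the symmetric determinant, as in \cite{NY}. The first counts minors. The second uses a positive semi-definite equilibrium stress, supplied by Connelly, Gortler and Theran \cite{CGT}, to find a point where the second Hessian matrix has the largest possible number of negative eigenvalues.

Nothing of this kind holds for general matroids.

\begin{theorem}[cf.\ Theorem \ref{thm:range}]\label{intro3}
For every $r\ge5$ there is a simple matroid $M$ of rank $r$, representable over $\Q$, such that $\times L:R_M^k\to R^{k+1}_M$ has a non-zero kernel for every $L\in R^1_M$ and every $2\le k\le r$. For $r=5$ it has $14$ elements. Consequently, the strong Lefschetz property at degree $k\le r/2$ holds for all matroids of rank $r$ if and only if $k\le1$ or $r=2k$.
\end{theorem}

\begin{theorem}[cf.\ Theorem \ref{thm:hilbert}]\label{intro4}
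Let $r\ge 6$. The numbers $\dim R^2_M,\dots,\dim R_M^{\lfloor r/2\rfloor}$ occur in every prescribed strict order for matroids $M$ of rank $r$ representable over $\Q$. In particular, the Hilbert function of $R_M^*$ need not be unimodal.
\end{theorem}

Gorenstein algebras with many valleys in their Hilbert function were constructed by Boij \cite{Boij}, and ones with a prescribed ordering by Holleben and Nicklasson \cite{HN}. The point of Theorem \ref{intro4} is that matroids suffice. It differs from the recent non-unimodality of the numbers of flats \cite{DLW}, since for representable matroids those numbers increase weakly up to the middle rank \cite{HW}.

Theorem \ref{intro3} settles the degree two question for matroids. For graphs we do not settle it: outside the class of Theorem \ref{intro2}, a gap between $r-7$ and $r-4$ remains.

Section \ref{sec:poly} translates Lefschetz properties into orders of vanishing and treats the symmetric determinant. Section \ref{sec:matroid} introduces the matroids that we use. The main result is stated and proved in Section \ref{sec:main}, and Section \ref{sec:app} deduces the four theorems above.

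\section{Homogeneous polynomials}\label{sec:poly}

Let $F\in\R[x_1,\dots,x_n]$ be non-zero and homogeneous of degree $r$. Write $\calD_k$ for the space of forms of degree $k$ in $\partial_1,\dots,\partial_n$, and put
\[
R_F^*=\R[\partial_1,\dots,\partial_n]/\Ann(F),\qquad W_k(F)=\calD_kF,\qquad h_k(F)=\dim W_k(F).
\]
The map $\xi\mapsto\xi F$ identifies $R^k_F$ with $W_k(F)$, and $h_k(F)=h_{r-k}(F)$. A \emph{general} point is a point of a suitable non-empty Zariski open set.

\subsection{The higher Hessians}
For $2k\le r$, the $k$-th Hessian matrix of $F$ at $\ba$ is the matrix of the bilinear form
\[
Q^k_{\ba}(\xi,\eta)=(\xi\eta F)(\ba)\qquad(\xi,\eta\in R^k_F).
\]
We measure its degeneracy as follows. Let $\ord_{\ba}f$ be the order of vanishing of $f$ at $\ba$.

\begin{definition}
Put
\[
\mu_k(F;\ba)=\max\{\ord_{\ba}f\mid 0\ne f\in W_k(F)\},\qquad \mu_k(F)=\min_{\ba\in\R^n}\mu_k(F;\ba),
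\]
with the value $0$ when $k>r$.
\end{definition}

The condition $\mu_k(F;\ba)\ge q$ is a rank condition, hence Zariski closed. So $\mu_k(F;\ba)=\mu_k(F)$ for general $\ba$. The next lemma is a form of the Hessian criterion \cite{MW}.

\begin{lemma}\label{lem:order}
For $0\le s\le r-k$, the map $\times L_{\ba}^s:R_F^k\to R_F^{k+s}$ is injective if and only if $\mu_k(F;\ba)\le r-k-s$. For $2k\le r$, the following are equivalent: $\times L_{\ba}^{r-2k}$ is bijective on $R_F^k$; $\mu_k(F;\ba)\le k$; $Q_{\ba}^k$ is non-degenerate.
\end{lemma}
\begin{proof}
Let $f\in W_k(F)$. For $\eta\in\calD_{r-k-s}$ we have $\eta L_{\ba}^sf=s!\,(\eta f)(\ba)$. Hence $L_{\ba}^sf=0$ if and only if all derivatives of $f$ of order $r-k-s$ vanish at $\ba$. By Euler's identity, this means $\ord_{\ba}f>r-k-s$. For the last assertion take $s=r-2k$.
\end{proof}

\subsection{Multi-affine polynomials}

\begin{lemma}\label{lem:shatter}
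Suppose that $F$ is multi-affine and $k\le r$. There are a set $J$ with $|J|\ge\mu_k(F)$ and positive numbers $b_i$ $(i\notin J)$ such that the substitution $x_i=b_i$ $(i\notin J)$ maps $W_k(F)$ onto the space of all multi-affine polynomials in $(x_j)_{j\in J}$. In particular,
\begin{equation}\label{eq:log}
2^{\mu_k(F)}\le h_k(F).
\end{equation}
\end{lemma}
\begin{proof}
Let $Z_J$ be the set of $\ba\in\R^n_{>0}$ such that some element of $W_k(F)$ becomes $\prod_{j\in J}(x_j-a_j)$ under the substitution $x_i=a_i$ $(i\notin J)$.

Given $\ba\in\R_{>0}^n$, take $0\neq f\in W_k(F)$ with $\ord_{\ba}f\ge\mu_k(F)$. Let $\prod_{j\in J}(x_j-a_j)$ be a monomial of least degree in its Taylor expansion at $\ba$. It is the only monomial that survives the substitution, so $\ba\in Z_J$ and $|J|\ge\mu_k(F)$.

Thus finitely many semi-algebraic sets $Z_J$ with $|J|\ge\mu_k(F)$ cover $\R^n_{>0}$, and one of them contains an open box. Fix the coordinates outside $J$ in this box, and choose two values for each $a_j$ with $j\in J$. The resulting $2^{|J|}$ products form a basis of the multi-affine polynomials in $(x_j)_{j\in J}$.
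\end{proof}

Inequality \eqref{eq:log} is an analogue of the Frankl--Pach bound for null designs \cite{FP}.

\subsection{The symmetric determinant}
Let $\Sym_q$ be the space of real symmetric $q\times q$ matrices. The first threshold below is the dimension count known in factor analysis as Ledermann's bound \cite{Led}.

\begin{lemma}\label{lem:minors}
Let $k\ge1$ and $q\ge\min\{\binom{k+2}{2},10k\}$. For every $A\in\Sym_q$, the minors of $A+\diag(z_1,\dots,z_q)$ of size at least $q-k$ do not span the space of multi-affine polynomials in $z_1,\dots,z_q$.
\end{lemma}
\begin{proof}
Suppose that $q\ge10k$. With $H$ the binary entropy function, the number of these minors is
\[
\sum_{j\le k}\binom qj^2\le\Big(\sum_{j\le k}\binom qj\Big)^2\le 2^{2qH(1/10)}<2^q .
\]

Suppose that $q\ge\binom{k+2}2$. Choose $p_1,\dots,p_q\in\R^{k+1}$ such that the matrices $p_jp_j^T$ span $\Sym_{k+1}$. Let $N\subset\R^q$ be the column space of the matrix with rows $p_j^T$. Then $\dim N=k+1$, and every quadratic form on $N$ is the restriction of a diagonal form.

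Take $A_0\in\Sym_q$ with kernel $N$. The symmetric matrices of rank $q-k-1$ form a manifold, whose tangent space at $A_0$ consists of the forms vanishing on $N$. Hence the map $(B,\bm z)\mapsto B-\diag(\bm z)$, with $B$ in this manifold, is a submersion at $(A_0,0)$. For all $A$ near $A_0$, the minors in question therefore have a common zero, and their span has dimension less than $2^q$. The last condition is Zariski closed in $A$, so it holds for all $A$.
\end{proof}

Now let $r\ge4$. For $B\in\Sym_r$ let $\partial_B$ be the derivative in the direction $B$. For a subspace $\calL\subset\Sym_r$, let $\calD(\calL)$ be the span of the operators $\partial_B\partial_{B'}$ with $B,B'\in\calL$. For $K\in\Sym_r$ put
\[
Q_K(\xi,\eta)=(\xi\eta\det)(K),\qquad \nu=\binom{r+1}2-1 .
\]
The next lemma is a case of the classical Hodge--Riemann relations. We include the computation because it is used again.

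\begin{lemma}\label{lem:det}
If $K$ is positive definite, then $Q_K$ has exactly $\nu$ negative eigenvalues on $\calD(\Sym_r)$, and every $\xi$ in its kernel satisfies $\xi\det=0$.
\end{lemma}
\begin{proof}
After a congruence we may assume $K=I$. Let $\partial_{ii}$ and $\partial_{ij}=\partial_{ji}$ be the derivatives in the directions $E_{ii}$ and $E_{ij}+E_{ji}$. Since $\partial_{vv^T}^2\det=0$ for all $v\in\R^r$, comparing coefficients shows that, for distinct $i,j,k,l$, the operators
\[
\partial_{ii}^2,\quad \partial_{ii}\partial_{ij},\quad \partial_{ij}^2+2\partial_{ii}\partial_{jj},\quad \partial_{ik}\partial_{jk}+\partial_{ij}\partial_{kk},\quad \partial_{ij}\partial_{kl}+\partial_{ik}\partial_{jl}+\partial_{il}\partial_{jk}
\]
annihilate $\det$. Modulo these, $\calD(\Sym_r)$ is spanned by the following blocks. Different blocks are orthogonal, since they belong to different characters of the group of diagonal sign matrices.
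\begin{enumerate}
\item[(a)] The elements $m_{ij}=\partial_{ii}\partial_{jj}$. Here $Q_I(m_{ij},m_{kl})$ is $1$ for disjoint pairs and $0$ otherwise. This is the adjacency matrix of a Kneser graph. Its eigenvalues are $\binom{r-2}2$, $3-r$ and $1$, with multiplicities $1$, $r-1$ and $r(r-3)/2$.
\item[(b)] For each $i<j$, the elements $\partial_{ij}\partial_{kk}$ with $k\ne i,j$. The Gram matrix has $0$ on the diagonal and $-2$ elsewhere. It has one negative and $r-3$ positive eigenvalues.
\item[(c)] For each $i<j<k<l$, the elements $\partial_{ij}\partial_{kl}$ and $\partial_{ik}\partial_{jl}$. The Gram matrix is $\left(\begin{smallmatrix}4&-2\\-2&4\end{smallmatrix}\right)$, which is positive definite.
\end{enumerate}
All blocks are non-degenerate, and there are $r-1+\binom r2=\nu$ negative eigenvalues in total.
\end{proof}

All the negative eigenvalues are already seen on a small subspace. Put
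\[
\calL_0=\left\{\begin{pmatrix}Y&X\\X^T&tI_{r-2}\end{pmatrix}\ \middle|\ Y\in\Sym_2,\ X\in\R^{2\times(r-2)},\ t\in\R\right\}.
\]

\begin{lemma}\label{lem:L0}
The form $Q_I$ is negative definite on some $\nu$-dimensional subspace of $\calD(\calL_0)$.
\end{lemma}
\begin{proof}
We work modulo the relations above and note that $I\in\calL_0$.

In each block (b) there is a negative vector from $\calD(\calL_0)$. If $i\le2$, take $\partial_I\partial_{ij}\equiv\sum_{k\ne i,j}\partial_{ij}\partial_{kk}$, whose square is $-2(r-2)(r-3)$. If $i\ge3$, take $\partial_{1i}\partial_{1j}+\partial_{2i}\partial_{2j}\equiv-\partial_{ij}(\partial_{11}+\partial_{22})$, whose square is $-4$.

In block (a), we have $m_{ij}\equiv-\frac12\partial_{ij}^2\in\calD(\calL_0)$ for $i\le2$. The elements $\sum_{j\ge3}c_j(m_{1j}+m_{2j})$ with $\sum c_j=0$ have square $-2\sum c_j^2$ and give $r-3$ dimensions. The elements $\partial_I\partial_D$, where $D=\diag(d_1,\dots,d_r)\in\calL_0$ has trace zero, have square $-(r-2)(r-3)\sum d_i^2$ and give two more. The second family is fixed by the permutations of $\{3,\dots,r\}$, while the first averages to zero under them. So the two families are orthogonal.
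\end{proof}

\section{Matroids}\label{sec:matroid}

The basis generating function of a matroid $M$ is $F_M=\sum_B\prod_{e\in B}x_e$, where $B$ runs over the bases. We write $R_M^*$ for $R^*_{F_M}$, and $F_\Gamma$, $R^*_\Gamma$ when $M$ is the graphic matroid of $\Gamma$. We use the theorem at degree one in the following form.

\begin{theorem}[{\cite{NY} for graphs, \cite[Theorem 1.1]{MNY}}]\label{thm:one}
Let $M$ be a simple matroid of rank at least two and let $\ba\in\R^n_{>0}$. The Hessian matrix of $F_M$ at $\ba$ has one positive and $n-1$ negative eigenvalues.
\end{theorem}

By Euler's identity, the Hessian form is then negative definite on the hyperplane $\{\beta\mid(L_\beta F_M)(\ba)=0\}$, which is the orthogonal complement of $\ba$.

Our counterexamples consist of $r$ concurrent lines with their common point removed. They are lift matroids of gain graphs on a cycle in the sense of Zaslavsky \cite{Zas}.

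\begin{definition}
Let $r\ge4$, and let $S_1,\dots,S_r$ be non-empty finite sets of integers, not all singletons. Let $u_1,\dots,u_{r-1},w$ be a basis of $\Q^r$ and put $u_r=-u_1-\dots-u_{r-1}$. The matroid $M(S_1,\dots,S_r)$ is the matroid of the vectors $u_i+sw$ with $s\in S_i$. The vectors with a given $i$ form the $i$-th \emph{leg}, and their variables are written $x_{i,s}$.
\end{definition}

This is a simple matroid of rank $r$. Let $\sigma_i$ and $\tau_i$ be the first and second elementary symmetric polynomials in the variables of the $i$-th leg.

\begin{lemma}\label{lem:spike}
For $M=M(S_1,\dots,S_r)$ with $n$ elements, we have $F_M=F_0-G$, where
\[
F_0=\prod_i\sigma_i+\sum_{i\ne j}\tau_i\prod_{l\ne i,j}\sigma_l,\qquad G=\sum_{s_1+\dots+s_r=0}x_{1,s_1}\cdots x_{r,s_r}.
\]
Moreover, the following hold.
\begin{enumerate}
\item $(\partial_{i,s}-\partial_{i,s'})(\partial_{j,t}-\partial_{j,t'})F_0=0$ for $i\ne j$.
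\item $|h_k(F_M)-h_k(G)|\le2^r(n+r+1)$ for all $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
A basis spans $\Q^r/\Q w$, so it meets at least $r-1$ legs. An $r$-set meeting exactly $r-1$ legs has two elements on one leg, so its span contains $w$ and it is a basis. A set $\{u_i+s_iw\}_{i=1}^r$ is a basis exactly when $\sum s_i\ne0$. This gives the formula.

The operator $\partial_{i,s}-\partial_{i,s'}$ kills every $\sigma_l$, and every $\tau_l$ with $l\ne i$. Each term of $F_0$ has at most one factor $\tau_l$, so (1) follows.

Every derivative of $F_0$ lies in the span of the products of a squarefree monomial in $\sigma_1,\dots,\sigma_r$ with $1$, a variable, or some $\tau_i$. Hence $h_k(F_0)\le 2^r(n+r+1)$. Since each of $W_k(F_M)$ and $W_k(G)$ lies in the sum of the other and $W_k(F_0)$, we get (2).
\end{proof}

\section{Main result}\label{sec:main}

All graphs in this section are connected and simple unless stated otherwise. A graph is \emph{generically globally rigid in the plane} if every generic placement of its vertices in $\R^2$ is determined up to congruence by the edge lengths. For graphs with at least four vertices, this is equivalent to being $3$-connected and redundantly rigid \cite{JJ}.

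A graph $\Gamma_1\cup\Gamma_2$ is obtained by \emph{gluing} if $\Gamma_1\cap\Gamma_2$ is a single vertex, or a single edge with its two ends. Let $\calC$ be the smallest class closed under gluing that contains the single edge, the cycles, and the graphs that are generically globally rigid in the plane.

\begin{theorem}[Main result]\label{thm:main}\hspace{2pt}
\begin{enumerate}
\item For every graph $\Gamma$ and every $k\ge1$, we have $\mu_k(F_\Gamma)<\min\{\binom{k+2}2,10k\}$.
\item For every $\Gamma\in\calC$, we have $\mu_2(F_\Gamma)\le2$.
\item For every $r\ge5$ there is a simple matroid $M_r$ of rank $r$, representable over $\Q$, with $\mu_k(F_{M_r})=r-k$ for all $2\le k\le r$.
\end{enumerate}
\end{theorem}

Let $\Gamma$ have $r+1$ vertices, and let $V$ be the $r$-dimensional space of real functions on the vertices modulo constants. The Laplacian with edge weights $\bx$ defines the quadratic form
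\[
K(\bx)(f)=\sum_{e=\{i,j\}}x_e\,(f(i)-f(j))^2
\]
on $V$, which is positive definite when $\bx$ is positive. By the matrix-tree theorem, in any basis of $V$ the polynomial $\det K(\bx)$ is a positive constant times $F_\Gamma(\bx)$.

\subsection{Arbitrary graphs}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
We may assume $k\le r$. Take $J$ and $(b_i)$ from Lemma \ref{lem:shatter} and put $q=|J|$. Some derivative of $F_\Gamma$ has a monomial divisible by $\prod_{j\in J}x_j$, so $J$ is a forest. We can therefore choose coordinates on $V$ whose first $q$ members are the differences along the edges of $J$.

Substitute $x_i=b_i$ for $i\notin J$. The remaining variables $\bx_J$ then occur only in the first $q$ diagonal entries of $K(\bx)$, and the lower right block of size $r-q$ is constant and positive definite. Eliminating the off-diagonal blocks, a constant congruence brings $K(\bx)$ to the form
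\[
\big(A+\diag(\bx_J)\big)\oplus I_{r-q},\qquad A\in\Sym_q .
\]

Every element of $W_k(F_\Gamma)$ is a linear combination of minors of $K(\bx)$ of size $r-k$. By the Cauchy--Binet formula, the span of these minors is unchanged by a constant congruence. Hence, after the substitution, $W_k(F_\Gamma)$ lies in the span of the minors of $A+\diag(\bx_J)$ of size at least $q-k$. By the choice of $J$, these span all multi-affine polynomials in $\bx_J$. Lemma \ref{lem:minors} now gives $\mu_k(F_\Gamma)\le q<\min\{\binom{k+2}2,10k\}$.
\end{proof}

\subsection{Globally rigid graphs}
We use the following case of the main theorem of Connelly, Gortler and Theran, written in our notation.

\begin{theorem}[\cite{CGT}]\label{thm:CGT}
Let $\Gamma$ have $r+1\ge4$ vertices and be generically globally rigid in the plane. There are linearly independent $p_1,p_2\in V$ and $\bm\omega\in\R^n$ such that
\begin{enumerate}
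\item the linear map $\bx\mapsto(K(\bx)p_1,K(\bx)p_2)$ has rank $2r-1$;
\item $K(\bm\omega)$ is positive semi-definite with kernel $\langle p_1,p_2\rangle$.
\end{enumerate}
\end{theorem}

Here $p_1,p_2$ are the coordinates of an infinitesimally rigid and super stable plane framework. The map in (1) is the transpose of its rigidity matrix, and $\bm\omega$ is its equilibrium stress.

\begin{theorem}\label{thm:rigid}
Let $\Gamma$ have $r+1\ge5$ vertices and be generically globally rigid in the plane. There is $\ba\in\R^n$ with $K(\ba)$ positive definite such that $Q^2_{\ba}$ is non-degenerate on $R^2_\Gamma$ and has exactly $\binom{r+1}2-1$ negative eigenvalues.
\end{theorem}
\begin{proof}
Extend $p_1,p_2$ to a basis of $V$ in which $K(\bm\omega)=0_2\oplus I_{r-2}$, and put $\calL=K(\R^n)\subset\Sym_r$. The first two rows of symmetric matrices form a space of dimension $2r-1$. By Theorem \ref{thm:CGT} (1), every choice of these two rows occurs in $\calL$. So for all $Y\in\Sym_2$ and $X\in\R^{2\times(r-2)}$, the space $\calL$ contains matrices
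\[
\begin{pmatrix}Y&0\\0&C_Y\end{pmatrix},\qquad\begin{pmatrix}0&X\\X^T&C'_X\end{pmatrix},
\]
where $C_Y$ and $C'_X$ can be chosen to depend linearly on $Y$ and $X$.

Multiply the first two basis vectors by $\varepsilon^{-1}$. In the new basis, $\calL$ becomes a space $\calL_\varepsilon$ that contains the image of the linear map
\[
\phi_\varepsilon:\calL_0\to\Sym_r,\qquad\begin{pmatrix}Y&X\\X^T&tI\end{pmatrix}\mapsto\begin{pmatrix}Y&X\\X^T&tI+\varepsilon C'_X+\varepsilon^2C_Y\end{pmatrix}.
\]
As $\varepsilon\to0$, the map $\phi_\varepsilon$ tends to the inclusion. Fix a small $\varepsilon>0$ and put $K=\phi_\varepsilon(I)$. Then $K=K(\ba)$ for some $\ba$, and $K$ is positive definite. By Lemma \ref{lem:L0} and continuity, $Q_K$ is negative definite on a $\nu$-dimensional subspace $N\subset\calD(\calL_\varepsilon)$.

The restriction of $Q_K$ to $\calD(\calL_\varepsilon)$ is, up to a positive factor, the form $(\xi\eta F_\Gamma)(\ba)$ on $\calD_2$. Let $\xi$ lie in its kernel. Then $Q_K(\xi,\xi)=0$, and $\xi$ belongs to the orthogonal complement $N^\perp$ of $N$ in $\calD(\Sym_r)$. By Lemma \ref{lem:det}, $Q_K$ is positive semi-definite on $N^\perp$. Hence $\xi$ is orthogonal to $N^\perp$ as well as to $N$, and Lemma \ref{lem:det} gives $\xi\det=0$. Thus $\xi F_\Gamma=0$, which proves non-degeneracy. The number of negative eigenvalues is at least $\dim N=\nu$, and at most $\nu$ by Lemma \ref{lem:det}.
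\end{proof}

The point $\ba$ may have negative coordinates. Non-degeneracy nevertheless follows at general points, and so at almost all positive ones.

\subsection{Gluing}

\begin{proposition}\label{prop:glue}
Let $\Gamma$ be obtained by gluing $\Gamma_1$ and $\Gamma_2$. If $\mu_2(F_{\Gamma_i})\le2$ for $i=1,2$, then $\mu_2(F_\Gamma)\le2$.
\end{proposition}
\begin{proof}
Write $F=F_\Gamma$ and $F_i=F_{\Gamma_i}$, and identify vectors with directional derivatives. First suppose that $\Gamma_1$ and $\Gamma_2$ share an edge. We may assume that each has at least three vertices.

\emph{Step 1: notation.} Let $V_i\subset\R^n$ be the coordinate subspace of the edges of $\Gamma_i$. Let $w$ be the unit vector of the common edge, and put $D_i=wF_i$. Sorting spanning trees by how they connect the ends of this edge gives
\begin{equation}\label{eq:glue}
F(y+z)=F_1(y)D_2(z)+D_1(y)F_2(z)\qquad(y\in V_1,\ z\in V_2).
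\end{equation}
Take a positive point $\ba=a_1+a_2$, with $a_i$ positive in $V_i$, and put
\[
\ell_i=a_i-\frac{F_i(a_i)}{D_i(a_i)}\,w,\qquad N_i=\{\beta\in V_i\mid(\beta F_i)(a_i)=(\beta D_i)(a_i)=0\}.
\]
We have $F_i(x+tw)=F_i(x)+tD_i(x)$ and $D_i(x+tw)=D_i(x)$. So $F_i(\ell_i)=0$, $D_i(\ell_i)>0$, and $a_i$ can be replaced by $\ell_i$ in the definition of $N_i$. By Euler's identity, $V_i=\R w\oplus\R\ell_i\oplus N_i$.

The points $b_1=\ba-\ell_2\in V_1$ and $b_2=\ba-\ell_1\in V_2$ are positive. Each $b_i$ is obtained from the restriction of $\ba$ to $V_i$ by adding to the $w$-coordinate a function of the coordinates outside $V_i$. So the maps $\ba\mapsto b_i$ are open, and we can choose $\ba$ with $\mu_2(F_i;b_i)\le2$ for both $i$.

Let $\xi\in\calD_2$ satisfy $\ord_{\ba}(\xi F)\ge3$. We must show that $\xi F=0$. Write
\[
\xi=\xi_1+\xi_2+\ell_2\alpha_1+\ell_1\alpha_2+c\,\ell_1\ell_2+\eta,
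\]
with $\xi_i\in\Sym^2V_i$, $\alpha_i\in N_i$, $c\in\R$ and $\eta\in N_1\otimes N_2$.

\emph{Step 2: only $\eta$ contributes.} Restrict to the points $y+s\ell_2$ with $y\in V_1$, and put $d=\deg D_2\geq1$. By \eqref{eq:glue}, $F$ restricts to $D_2(\ell_2)s^dF_1(y)$, and $\beta F$ restricts to zero for $\beta\in N_2$. Also, $\xi_2F$ restricts to $D_2(\ell_2)(c_0s^{d-2}F_1+c_1s^{d-1}D_1)$ for some constants $c_0,c_1$. Therefore $\xi F$ restricts to $D_2(\ell_2)s^{d-2}g$, where
\[
g=s^2\,\xi_1F_1+s\,\gamma F_1+c_0F_1,\qquad\gamma=d(\alpha_1+c\ell_1)+c_1w .
\]
The polynomial $g$ vanishes to order at least three at $(y,s)=(b_1,1)$.

The values of $g$, $\partial_sg$ and $\partial_s^2g$ there show that $c_0F_1(b_1)=0$, so $c_0=0$. Then $2g-\partial_sg$ equals $\gamma F_1$ on $s=1$, so $\gamma F_1$ vanishes to order at least two at $b_1$. Theorem \ref{thm:one} gives $\gamma=0$, so $\alpha_1=0$ and $c=0$. Now $\ord_{b_1}(\xi_1F_1)\ge3$, so $\xi_1F_1=0$. Hence $\xi_1D_1=0$, and $\xi_1F=0$ by \eqref{eq:glue}. By symmetry, $\alpha_2=0$ and $\xi_2F=0$. Thus $\xi F=\eta F$, and in particular $(\eta^2F)(\ba)=0$.

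\emph{Step 3: $\eta F=0$.} Let $H_i$ and $P_i$ be the Hessian forms of $F_i$ and $D_i$ at $a_i$, restricted to $N_i$. By Theorem \ref{thm:one}, $H_i$ is negative definite.

The polynomial $D_i$ is the Kirchhoff polynomial of the simplified contraction of $\Gamma_i$ along the common edge, evaluated at the sums over the parallel classes. So Theorem \ref{thm:one} also shows that $P_i$ is negative semi-definite, with kernel $U_i=\{\beta\in N_i\mid\beta D_i=0\}$. This holds trivially when $D_i$ is linear.

By \eqref{eq:glue}, $(\eta^2F)(\ba)$ is the value at $\eta$ of the quadratic form $H_1\otimes P_2+P_1\otimes H_2$. Both summands are positive semi-definite. Hence
\[
\eta\in(N_1\otimes U_2)\cap(U_1\otimes N_2)=U_1\otimes U_2,
\]
and \eqref{eq:glue} gives $\eta F=0$.

\emph{Step 4: gluing along a vertex.} Attaching a pendant edge replaces a Kirchhoff polynomial $f$ by $tf$, where $t$ is a new variable. We claim that $\mu_2(tf)\le2$ if and only if $\mu_2(f)\le2$. One direction follows from $tW_2(f)\subset W_2(tf)$.

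For the other, take a positive $b$ with $\mu_2(f;b)\le2$. An element of $W_2(tf)$ has the form $tf_2+f_1$ with $f_j\in W_j(f)$. Suppose that it has order at least three at $(b,1)$. Then $f_2$, and hence $f_1$, has order at least two at $b$. So $f_1=0$ by Theorem \ref{thm:one} (or trivially, if $f$ is linear), and then $f_2=0$.

If $\Gamma_1$ and $\Gamma_2$ share only a vertex, attach the same pendant edge to both at that vertex. The claim and the edge case finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
By Proposition \ref{prop:glue}, it suffices to treat the generators of $\calC$. If $r\le4$, the elements of $W_2$ have degree at most two and there is nothing to prove. For globally rigid graphs with $r\ge5$, use Theorem \ref{thm:rigid} and Lemma \ref{lem:order}. For the cycle of length $r+1\ge6$, the matrix of $Q^2_{(1,\dots,1)}$ on the squarefree monomials is $r-3$ times the adjacency matrix of a Kneser graph. This is non-singular, as in block (a) of Lemma \ref{lem:det}.
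\end{proof}

\subsection{General matroids}
Let $r\ge5$, $d=r-2$ and $p=\lfloor d/2\rfloor$. Define $M_r=M(S_1,\dots,S_r)$ by
\begin{align*}
S_i&=\{0,-2^{i-1}\}\qquad(1\le i\le d),\\
S_{r-1}&=\{0,1,\dots,2^p-1\}\cup\{2^d\},\\
S_r&=\{0,2^p,2\cdot2^p,\dots,(2^{d-p}-1)2^p\}\cup\{2^d\}.
\end{align*}

\begin{example}\label{ex:five}
The matroid $M_5$ has $14$ elements, with legs given by $\{0,-1\}$, $\{0,-2\}$, $\{0,-4\}$, $\{0,1,8\}$ and $\{0,2,4,6,8\}$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
By binary expansion, the sums $-(s_1+\dots+s_d)$ run once through $0,\dots,2^d-1$. So do the sums $s+t$ with $s\in S_{r-1}\setminus\{2^d\}$ and $t\in S_r\setminus\{2^d\}$. The value $2^d$ occurs in no zero sum. Hence for each $(s_1,\dots,s_d)$ there is a pair $(s,t)$ such that, by Lemma \ref{lem:spike},
\[
(\partial_{r-1,s}-\partial_{r-1,2^d})(\partial_{r,t}-\partial_{r,2^d})F_{M_r}=-x_{1,s_1}\cdots x_{d,s_d}.
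\]
It follows that $W_2(F_{M_r})$ contains every product $\lambda_1\cdots\lambda_d$, where $\lambda_i$ is a linear form in the two variables of the $i$-th leg. Differentiating, $W_k(F_{M_r})$ contains every product $\lambda_1\cdots\lambda_{r-k}$ for $2\le k\le r$.

Given any $\ba$, choose each $\lambda_i$ non-zero with $\lambda_i(\ba)=0$. The product vanishes to order $r-k$ at $\ba$. This is the largest possible order, since the elements of $W_k(F_{M_r})$ have degree $r-k$.
\end{proof}

Products of linear forms killed by $L_{\ba}$ are a familiar obstruction to Lefschetz properties; see for example \cite[Section 3]{HN}. The role of the legs is to make them appear as second derivatives of a basis generating function.

\section{Applications}\label{sec:app}

\subsection{The strong Lefschetz property for graphic matroids}

\begin{theorem}\label{thm:graphSLP}
Let $\Gamma$ be a connected simple graph with $r+1$ vertices and let $\ba$ be general.
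\begin{enumerate}
\item For $k\ge1$ and $0\le s\le r-k+1-\min\{\binom{k+2}2,10k\}$, the map $\times L_{\ba}^s:R^k_\Gamma\to R_\Gamma^{k+s}$ is injective.
\item If $\Gamma\in\calC$ and $r\ge4$, then $\times L_{\ba}^{r-4}:R_\Gamma^2\to R^{r-2}_\Gamma$ is bijective.
\end{enumerate}
The class $\calC$ contains the $6$-connected graphs, the connected chordal graphs, the connected outerplanar graphs, and the graphs with a vertex adjacent to every other vertex.
\end{theorem}
\begin{proof}
Parts (1) and (2) follow from Theorem \ref{thm:main} and Lemma \ref{lem:order}.

Every $6$-connected graph is generically globally rigid in the plane \cite{JJ}. A connected outerplanar graph is glued from edges and cycles.

Splitting a connected chordal graph along clique separators of size one or two leaves edges, triangles and $3$-connected chordal graphs. Removing simplicial vertices shows that each of the last arises from $K_4$ by repeatedly adding a vertex of degree at least three. This operation preserves generic global rigidity, since a point of the plane is determined by its distances to three non-collinear points.

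If $v$ is adjacent to every other vertex, then $\Gamma$ is glued from the cones over the blocks of $\Gamma-v$. Such a cone is an edge, a triangle, or the cone over a $2$-connected graph. A $2$-connected graph is generically globally rigid on the line, so its cone is generically globally rigid in the plane by \cite{CW}.
\end{proof}

\begin{remark}
The word ``general'' cannot be replaced by ``positive'' in the degree two problem, since $L_{(1,\dots,1)}$ fails for some graphs \cite{Tak}. The remaining question is whether $\mu_2(F_\Gamma)$ can equal $3$, $4$ or $5$. For instance, part (2) does not apply to $3$-connected cubic graphs other than $K_4$.
\end{remark}

\subsection{The range of the Maeno--Numata conjecture}

\begin{theorem}\label{thm:range}
For $r\ge5$ and $2\le k\le r$, no linear form is injective on $R_{M_r}^k$. For $0\le k\le r/2$, the algebra $R^*_M$ has the strong Lefschetz property at degree $k$ for all matroids $M$ of rank $r$ if and only if $k\le1$ or $r=2k$.
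\end{theorem}
\begin{proof}
The first assertion follows from Theorem \ref{thm:main} (3) and Lemma \ref{lem:order}, the case $k=r$ being trivial. It excludes every $k$ with $2\le k<r/2$. The cases $k=0$ and $r=2k$ are immediate. The case $k=1$ is Theorem \ref{thm:one}, since simplification does not change $R^*_M$.
\end{proof}

A weaker statement survives for all matroids, and its threshold is asymptotically optimal.

\begin{proposition}
Let $M$ be a matroid of rank $r$ and let $\ba$ be general. If $0\le s\le r-k$ and $\dim R^k_M<2^{r-k-s+1}$, then $L_{\ba}^s$ is injective on $R_M^k$. In particular, $L_{\ba}$ is injective on $R^2_M$ if $r\geq3$ and $\dim R_M^2<2^{r-2}$. On the other hand, $\dim R^2_{M_r}=(1+o(1))\,2^{r-2}$ as $r\to\infty$.
\end{proposition}
\begin{proof}
The first assertion follows from \eqref{eq:log} and Lemma \ref{lem:order}. In $M_r$, all products of two distinct elements of one leg act in the same way on $F_{M_r}$. Hence
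\[
2^{r-2}\le h_2(F_{M_r})\le r+\sum_{i<j}|S_i||S_j|=2^{r-2}+O(r2^{r/2}).\qedhere
\]
\end{proof}

\subsection{Hilbert functions}
By Theorem \ref{thm:one}, $\dim R^1_M\le\dim R_M^k$ for $1\le k\le r-1$. Among the degrees from two to the middle there is no such constraint.

\begin{theorem}\label{thm:hilbert}
Let $r\ge4$, $\rho=\lfloor r/2\rfloor$, and let $c_2,\dots,c_\rho$ be positive real numbers. For all large $T$ there are simple matroids $M^{(T)}$ of rank $r$, representable over $\Q$, such that
\[
\lim_{T\to\infty}\frac{\dim R^k_{M^{(T)}}}{T}=c_k\qquad(2\le k\le\rho).
\]
\end{theorem}
\begin{proof}
For $2\le j\le\rho$, let $B_j$ be the complete bipartite graph with parts $\{1,\dots,j\}$ and $\{j+1,\dots,r\}$. Put $c'_j=c_j$ if $j<r/2$ and $c'_j=c_j/2$ if $j=r/2$, and let
\[
N_j=\big\lceil(c'_jT)^{1/(j(r-j))}\big\rceil .
\]

Let $\Lambda$ be the free abelian group with a basis element $\epsilon_{j,b}$ for each $j$ and each edge $b$ of $B_j$. Let $\tilde S_i\subset\Lambda$ consist of the elements
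\[
\pm\sum_{b\ni i}m(b)\,\epsilon_{j,b},
\]
one for each $j$ and each labelling $m$ of the edges of $B_j$ at $i$ by $\{1,\dots,N_j\}$. The sign is $+$ for $i\le j$ and $-$ for $i>j$. The labels are non-zero and each $B_j$ is connected. So elements of $\tilde S_1,\dots,\tilde S_r$ sum to zero exactly when they all come from one labelling of all the edges of one $B_j$.

Choose a homomorphism $\Lambda\to\Z$ that is injective on each $\tilde S_i$ and kills no non-zero sum of this kind. Let $S_i$ be the image of $\tilde S_i$, and put $M^{(T)}=M(S_1,\dots,S_r)$. The polynomial $G$ of Lemma \ref{lem:spike} then has one monomial for each $j$ and each labelling of $B_j$.

Let $2\le k\le\rho$. A non-zero partial derivative of $G$ of order $k$ uses one variable from each leg in a $k$-set $I$, all with the same $j$ and with compatible labels. The result depends only on $j$, on $I$, and on the labels of the edges of $B_j$ leaving $I$. Every such choice occurs, and different choices give polynomials with no monomial in common. If $\cut_j(I)$ is the number of edges of $B_j$ leaving $I$, then
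\[
h_k(G)=\sum_{j=2}^\rho\ \sum_{|I|=k}N_j^{\cut_j(I)} .
\]
We have $\cut_j(I)\le j(r-j)$, with equality only when $I$ is a part of $B_j$. For $|I|=k$ this requires $j=k$. There is one such $I$ if $k<r/2$, and there are two if $k=r/2$. Hence $h_k(G)=c_kT+o(T)$.

Finally, every vertex of $B_j$ has degree less than $j(r-j)$, so $M^{(T)}$ has $o(T)$ elements. Lemma \ref{lem:spike} (2) completes the proof.
\end{proof}

Choosing the $c_k$ in a prescribed order gives Theorem \ref{intro4}. For $r\ge6$ and $c_2>c_3$ we get $\dim R^2_M>\dim R^3_M<\dim R_M^{r-2}$, so the Hilbert function is not unimodal. Rank six is the smallest possible, because for $r\le5$ unimodality follows from symmetry and Theorem \ref{thm:one}.

\end{document}
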